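\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\tsp}{\mathtt{TSP}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\pE}{\tilde{\mathbb{E}}}

\title{Symmetric relaxations for typical Euclidean TSP instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every symmetric linear or semidefinite relaxation of the Traveling Salesman Problem of polynomial size has an integrality gap bounded away from $1$ on uniformly random points in $[0,1]^d$, for all $d\ge 2$. The gap survives any fixed number of rounds of split cuts, and branch-and-cut built on any such relaxation needs $e^{\Omega(n)}$ nodes on random inputs. The threshold is sharp: symmetric linear programs of size $n^{\omega(1)}$ can be asymptotically exact.
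\end{abstract}

\section{Introduction}

Worst-case theory says little about the Euclidean Traveling Salesman Problem on typical inputs. The problem is NP-hard \cite{Pap}, and no linear or semidefinite program of polynomial size describes the convex hull of tours \cite{Yan,FMPTW,LRS}. Yet on random points in the plane the standard linear relaxation appears to come within one percent of the optimum \cite{JMR}, and cutting planes close enough of the remaining gap to solve very large instances \cite{ABCC}.

Pegden and Sevekari \cite{PS} ask whether some polynomial-time algorithm finds an optimal tour through $n$ random points with high probability. They, and Frieze and Pegden \cite{FP} before them, rule out algorithms based on particular relaxations. This leaves the possibility that a better relaxation succeeds.

\begin{question}
Is there a relaxation of polynomial size whose value on $n$ random points equals the optimal tour length, exactly or at least asymptotically?
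\end{question}

We show that the answer is no for every linear or semidefinite program that treats the cities symmetrically, whatever auxiliary variables and constraints it uses.

\subsection{Relaxations and branch-and-cut}

Number the cities $1,\dots,n$ and identify a tour with the indicator vector of its edges in $\R^{\binom n2}$. Permutations act on this space by relabeling cities. We use the notion of symmetry of Fawzi, Saunderson and Parrilo \cite{FSP}, which extends that of Yannakakis \cite{Yan}.

\begin{definition}\label{def:sym}
A \emph{relaxation of size $r$} is a set $K=\phi(\mathbb{S}^r_+\cap\mathcal A)$ that contains every tour. Here $\mathbb S^r_+$ is the cone of $r\times r$ positive semidefinite matrices, $\mathcal A$ is an affine subspace and $\phi$ is an affine map. For a group $\Gamma$ of permutations of the cities, the relaxation is \emph{$\Gamma$-symmetric} if there is a representation $\rho:\Gamma\to GL_r(\R)$ with
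\[
\rho(g)Z\rho(g)^T\in\mathcal A\quad\text{and}\quad \phi\big(\rho(g)Z\rho(g)^T\big)=g\,\phi(Z)
\]
for all $g\in\Gamma$ and $Z\in\mathbb S^r_+\cap\mathcal A$. It is \emph{symmetric} if this holds for the group of all permutations.
\end{definition}

Consider a linear program in the edge variables $x\ge0$ and any further variables, whose constraints are permuted when the cities are relabeled. It fits the definition, with $Z$ the diagonal matrix of its slacks. The following are symmetric relaxations of polynomial size, as is the intersection of any fixed number of them.
\begin{itemize}[nosep]
\item The Held--Karp relaxation, with its subtour constraints written as flows of value $2$ between all pairs of cities.
\item The relaxation $\mathtt{Comb}_c$ of \cite{PS}, which adds all comb inequalities on at most $c$ cities.
\item Any fixed level of the Sherali--Adams, Lov\'asz--Schrijver or Lasserre hierarchy over these.
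\item The semidefinite relaxation of de Klerk, Pasechnik and Sotirov \cite{KPS}.
\item The linear program requiring, for every set of $c$ cities, that $x$ dominate a convex combination, over their cyclic orders, of sums of unit flows between consecutive cities. It implies all the \emph{local cuts} of \cite{ABCC} that come from shrinking the cities to $c$ groups.
\end{itemize}

Solvers also use exponentially large families of cuts that come from rounding. We include these through the split closure \cite{CKS}.

\begin{definition}
The \emph{split closure} of a convex set $K\subseteq\R^{\binom n2}$ is
\[
K^{(1)}=\bigcap_{\pi,\pi_0}\operatorname{conv}\{x\in K:\ \pi\cdot x\le\pi_0\ \text{ or }\ \pi\cdot x\ge\pi_0+1\},
\]
over all integer vectors $\pi$ and integers $\pi_0$. Put $K^{(0)}=K$ and $K^{(i+1)}=(K^{(i)})^{(1)}$.
\end{definition}

One round enforces every Chv\'atal--Gomory cut of $K$. For the Held--Karp relaxation these include the comb and domino-parity inequalities of all sizes \cite{Let}.

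Let $\XXX_n$ consist of the first $n$ points of a sequence of independent uniform points in $[0,1]^d$.

\begin{theorem}\label{thm:bnb}
Fix $d\ge2$ and $k\ge1$. Suppose that the TSP on $\XXX_n$ is solved by branching on edges, and that the bound at each node comes from a symmetric relaxation of size at most $n^k$ followed by $k$ rounds of split closure. Then almost surely, for all large $n$, the tree has $e^{\Omega(n)}$ leaves.
\end{theorem}

Section \ref{sec:bnb} specifies the model, which is that of \cite{FP,PS}. Those papers prove a bound of $e^{n/\operatorname{polylog}n}$ for the Held--Karp relaxation and for $\mathtt{Comb}_c$ with $c$ fixed, and \cite{PS} proves $e^{\Omega(\sqrt n)}$ for $c=O(\log n/\log\log n)$. Theorem \ref{thm:bnb} contains and improves these three bounds.

\subsection{Probabilistic analysis of relaxations}

Write $\ell(x)$ for the Euclidean length of an edge vector $x$ on $\XXX_n$, write $\tsp(\XXX_n)$ for the optimal tour length, and put $\val(K)=\inf_{x\in K}\ell(x)$. Beardwood, Halton and Hammersley \cite{BHH} showed that $\tsp(\XXX_n)/n^{1-1/d}$ converges almost surely to a positive constant. Goemans and Bertsimas \cite{GB} proved the same for the Held--Karp value and asked whether the two constants agree. They do not \cite{FP}, and a gap remains for $\mathtt{Comb}_c$ \cite{PS}. Our main result is that such a gap is unavoidable.

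\begin{theorem}\label{thm:gap}
For all $d\ge2$ and $k\ge1$ there is $\ep>0$ such that almost surely, for all large $n$, every symmetric relaxation $K$ of size at most $n^k$ satisfies
\[
\val(K)\le\val(K^{(k)})\le(1-\ep)\,\tsp(\XXX_n).
\]
\end{theorem}

The gap must depend on $k$. The next statement follows from Karp's dissection method \cite{Karp} and is proved in Appendix \ref{app:sharp}.

\begin{proposition}\label{prop:sharp}
For all $d\ge2$ and $\ep>0$ there are symmetric linear relaxations $K_n$ of polynomial size such that almost surely $\val(K_n)\ge(1-\ep)\tsp(\XXX_n)$ for all large $n$.
\end{proposition}

Letting $\ep$ tend to $0$ slowly, any size $n^{\omega(1)}$ suffices for $\val(K_n)/\tsp(\XXX_n)\to1$ in probability. So polynomial size is exactly the range in which symmetric relaxations must fail.

We prove Theorems \ref{thm:bnb} and \ref{thm:gap} in a stronger form, in which $k$ may grow and the relaxation may use the approximate positions of the cities. For $0<a\le1$, divide $[0,1]^d$ into $\lfloor n^{(1-a)/d}\rfloor^d$ equal cubes, called \emph{districts}. Each holds about $n^a$ cities. Let $\Gamma_a$ be the group of permutations that keep every city in its district.

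\begin{theorem}\label{thm:general}
For all $d\ge2$ and $0<a\le1$ there is a constant $C$ such that almost surely the following hold for all large $n$ and all integers $1\le k\le(\log n)^{1/4}/C$, with $\ep_k=e^{-Ck^4}$.
\begin{enumerate}[label=(\roman*),nosep]
\item Every $\Gamma_a$-symmetric relaxation $K$ of size at most $n^k$ has $\val(K^{(k)})\le(1-\ep_k)\tsp(\XXX_n)$.
\item Every branch-and-bound tree that uses such relaxations with $k$ rounds of split closure, and certifies a lower bound greater than $(1-\ep_k)\tsp(\XXX_n)$, has at least $e^{\ep_kn}$ leaves.
\end{enumerate}
\end{theorem}

The case $a=1$ gives Theorems \ref{thm:bnb} and \ref{thm:gap}. It also shows that a symmetric relaxation which is exact on a typical instance has size $n^{\Omega((\log n)^{1/4})}$.

Earlier lower bounds for general classes of TSP relaxations \cite{Yan,FMPTW,LRS} concern worst-case costs, as does the gap proved in \cite{GW} for the relaxation of \cite{KPS}. Average-case bounds on the size of linear programs are known for the stable set problem \cite{BFP}. That small symmetric relaxations behave like low-degree sums of squares is due to Lee, Raghavendra, Steurer and Tan \cite{LRST} and to \cite{FSP}. Braun et al.\ \cite{Braun} proved a version for the worst-case approximation ratio of the asymmetric TSP.

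We do not settle the question of \cite{PS} for arbitrary algorithms. Nor do we know whether symmetry can be dropped from Theorem \ref{thm:gap} for relaxations chosen before the points are drawn.

\subsection{Notation}

Implicit constants may depend on $d$ and $a$, but not on $k$ or $n$. The \emph{literals} of a Boolean variable $z_e$ are $z_e$ and $\bar z_e=1-z_e$. The degree of a function of Boolean variables is the degree of its multilinear polynomial. For an ordering $P$ of a set, $\chi(P)$ is the indicator vector of its consecutive pairs. For a vertex set $S$ of a graph, the \emph{cut} $\delta(S)$ is the set of edges with exactly one end in $S$. We use the fact that any $m$ points of $[0,1]^d$ lie on a tour of length $O(m^{1-1/d})$ \cite{Few}.

\section{Separating Symmetric Relaxations from TSP}

We keep the outline of \cite{FP,PS}. A random instance contains linearly many approximate copies of any fixed configuration, and in each copy we replace part of the optimal tour by a shorter fractional solution. In those papers feasibility is checked one constraint at a time. Here the constraints are unknown, and we know only that the relaxation is closed under relabeling. The proof has four steps.
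\begin{enumerate}[label=(\arabic*),nosep]
\item A small symmetric relaxation contains certain signed averages of relabelings of a tour, provided that each relabeling is made of local pieces.
\item We build a planar graph with no Hamiltonian path between its terminals, together with orderings of its vertices that differ by such relabelings.
\item A signed average of these orderings is a half-integral vector supported on the graph, and it survives split cuts.
\item Circle packing turns the graph into a point set on which this vector is shorter than every path.
\end{enumerate}

\subsection{Technical lemmas for symmetric relaxations}

\begin{lemma}\label{lem:degree}
Partition the cities into classes of at least $3m$ cities each, and let $\Gamma$ be the group of permutations preserving every class. Let $1\le j\le m$, and let $\rho$ be a representation of $\Gamma$ of dimension less than $(m/j)^j$. Let $A_1,A_2,\dots$ be disjoint sets, each inside a class. Let $g_i(z)$ be an even permutation of $A_i$ that depends on at most $c\ge1$ coordinates of a Boolean vector $z$. Then every entry of $\rho(\prod_ig_i(z))$ has degree less than $cj$.
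\end{lemma}

\begin{proof}
The matrices $\rho(g_i)$ commute, and
\[
\rho\Big(\prod_ig_i\Big)=\sum_J\prod_{i\in J}\big(\rho(g_i)-I\big).
\]
It suffices to show that the product vanishes when $|J|=j$. Write $g_i$ as a product of $3$-cycles of $A_i$ and apply the identity $\rho(gh)-I=(\rho(g)-I)+\rho(g)(\rho(h)-I)$ repeatedly. This expresses $\rho(g_i)-I$ as a sum of terms $\rho(g)(\rho(h)-I)$, where $g$ permutes $A_i$ and $h$ is a $3$-cycle of $A_i$. Factors belonging to different $i$ commute. So we may assume that the $g_i$, $i\in J$, are $3$-cycles.

Suppose their product $\prod_{i\in J}(\rho(g_i)-I)$ is nonzero. Let $j_Q$ of the cycles lie in the class $Q$, and extend these to $m$ disjoint $3$-cycles of $Q$. The images of all these cycles are simultaneously diagonalizable over $\mathbb C$, with cube roots of unity as eigenvalues. Some common eigenvector has an eigenvalue other than $1$ for every $g_i$, $i\in J$. Let $w_Q\ge j_Q$ be the number of cycles in $Q$ for which its eigenvalue is not $1$.

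Conjugation in $\Gamma$ can permute the $m$ cycles of a class arbitrarily, and can invert any of them. Hence every pattern of eigenvalues with the same numbers $w_Q$ has an eigenvector. Eigenvectors with different patterns are linearly independent, so the dimension of $\rho$ is at least
\[
\prod_Q\binom m{w_Q}2^{w_Q}\ \ge\ \prod_Q\binom m{w_Q}\binom{w_Q}{j_Q}\ \ge\ \prod_Q\binom m{j_Q}\ \ge\ (m/j)^j .
\]
This is a contradiction.
\end{proof}

Call a linear functional $\pE$ on the real functions on $\{0,1\}^E$ \emph{$\kappa$-positive} if $\pE1=1$ and $\pE p^2\ge0$ whenever $\deg p<\kappa$. Such a functional is an affine combination of evaluations, possibly with negative weights. We apply it to vectors and matrices entrywise.

\begin{lemma}\label{lem:average}
Let $K$ be a $\Gamma$-symmetric relaxation with representation $\rho$, and let $\tau$ be a tour. Suppose that $g(z)\in\Gamma$ for all $z$ and that the entries of $\rho(g(z))$ have degree less than $\kappa$. Then $\pE[g(z)\tau]\in K$ for every $\kappa$-positive $\pE$.
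\end{lemma}

\begin{proof}
Choose $Z_0\in\mathbb S^r_+\cap\mathcal A$ with $\phi(Z_0)=\tau$, and let $Z=\pE[\rho(g(z))Z_0\rho(g(z))^T]$. As this is an affine combination, $Z\in\mathcal A$ and $\phi(Z)=\pE[g(z)\tau]$. For every vector $v$,
\[
v^TZv=\pE\,\big\|Z_0^{1/2}\rho(g(z))^Tv\big\|^2\ge0. \qedhere
\]
\end{proof}

\subsection{Construction of the gadget}

Let $\Lambda$ be the grid graph with $L$ rows and $L$ columns, $L\ge5$. Put $\xi_u=1$ at one corner $u$ and $\xi_u=0$ at all other vertices. Give each edge $e$ a Boolean variable $z_e$. The \emph{constraint at $u$} is
\begin{equation}\label{eq:tseitin}
\sum_{e\ni u}z_e\equiv\xi_u\pmod 2 .
\end{equation}
This is Tseitin's system. Summing over $u$ shows that it has no solution. We encode it in a planar graph.

\begin{proposition}\label{prop:gadget}
There is a connected simple plane graph $G$ of maximum degree $3$ with $M=O(L^2)$ vertices, including nonadjacent vertices $s,t$ on the outer face. For every $z\in\{0,1\}^{E(\Lambda)}$ there is an ordering $P(z)$ of $V(G)$ from $s$ to $t$, and the following hold.
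\begin{enumerate}[label=(\alph*),nosep]
\item $G$ has no Hamiltonian path from $s$ to $t$.
\item $P(z)=\big(\prod_e\sigma_e^{z_e}\big)\big(\prod_uh_u(z)\big)P(0)$. Here the $\sigma_e$ permute disjoint sets, the $h_u(z)$ permute disjoint sets $A_u$, and $h_u(z)$ depends only on the variables at $u$.
\item $\chi(P(z))=\sum_u\chi_u(z)$, where $\chi_u$ depends only on the variables at $u$. Whenever the constraint at $u$ holds, $\chi_u(z)=y_u(z)$, where $y_u$ is supported on $E(G)$ and each of its coordinates is $0$, $1$ or a literal of a variable at $u$.
\end{enumerate}
\end{proposition}

Part (b) is what Lemma \ref{lem:degree} needs. The usual reductions to Hamiltonicity do not provide it, because moving a vertex to a distant part of a path shifts the positions of all the vertices in between. Part (c) is what we need against split cuts.

\begin{definition}
A \emph{network} is a plane multigraph made of \emph{dials} and \emph{wires}. The dials are vertex-disjoint even cycles, possibly of length $2$, with empty interiors. The wires are vertex-disjoint paths, each with at least one interior vertex. Every dial vertex is an end of a wire, and no interior vertex of a wire is on a dial. Exactly two wire ends, the \emph{terminals}, are on no dial.

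A \emph{state} chooses one of the two perfect matchings of each dial. It is \emph{good} if the chosen edges and the wires form a single path.
\end{definition}

A Hamiltonian path between the terminals contains every wire, since interior wire vertices have degree $2$. So these paths correspond exactly to the good states. We use two operations, which are the exclusive-or graph of Garey, Johnson and Tarjan \cite{GJT} and their method of crossing.

\medskip\noindent\emph{Ladders.} Let $e$ and $f$ be edges of different dials that lie on a common face. Subdivide them into paths $v_0v_1\cdots v_5$ and $w_0w_1\cdots w_5$, and join $v_i$ to $w_i$ across the face by a wire of length $2$, for $1\le i\le4$. The twelve new vertices form a \emph{ladder}. States carry over: $v_0v_1,v_2v_3,v_4v_5$ are chosen if $e$ was, and otherwise $v_1v_2,v_3v_4$ are chosen. The same goes for $f$.

If both $e$ and $f$ were chosen, there is now a cycle through $v_2,v_3,w_3,w_2$. If neither was, there is a cycle through $v_1,v_2,w_2,w_1$. If only $e$ was chosen, it is replaced by the path through
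\[
v_0,\ v_1,\ w_1,\ w_2,\ v_2,\ v_3,\ w_3,\ w_4,\ v_4,\ v_5,
\]
which covers the whole ladder, and likewise if only $f$ was chosen. So a state is good afterwards if and only if it was good before and chooses exactly one of $e,f$.

\medskip\noindent\emph{Ties.} Let $e$ and $f$ be any edges of different dials. The dials bound disjoint closed disks, so there is a simple arc from $e$ to $f$ that otherwise avoids these disks and crosses wires finitely often. At each crossing, cut the wire and insert a dial of length $2$, subdividing wires where necessary. The arc enters this dial through one edge and leaves through the other. Put a ladder along each remaining piece of the arc. Every new dial chooses exactly one of its two edges. So the good states of the result correspond to the old good states that choose exactly one of $e,f$, and this choice determines the new dials.

\medskip
The next lemma realizes any Boolean relation. It is a planar relative of the theorem of Billera and Sarangarajan \cite{BS} that every $0/1$ polytope is a face of an asymmetric TSP polytope.

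\begin{lemma}\label{lem:cell}
Let $q\ge2$ and $\Sigma\subseteq\{0,1\}^q$. On the boundary of a disk mark two points, and one arc for each of the $2q$ literals of $z_1,\dots,z_q$, all disjoint and in any order. There is a network in the disk, with its dial edges labeled by literals, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item the marked points are its terminals, and each marked arc is a dial edge, called a \emph{port}, labeled by its literal;
\item the good states are exactly those obtained by taking $z\in\Sigma$ and choosing the edges whose labels are true.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a network for a clause $\lambda_1\vee\dots\vee\lambda_q$. Take a plane wheel with hub $o$ and rim $o_1,\dots,o_q$. Thicken each vertex to a disk and each edge to a rectangular band. The boundaries of the bands are dials of length $4$, and the remaining arcs of the vertex circles are wires. Call an edge of the wheel \emph{present} if the two long sides of its band are chosen. The wires and the chosen edges trace the boundary of the union of the vertex disks and the present bands. They form a single cycle exactly when the present edges form a spanning tree.

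Label the long sides of the spoke $oo_i$ by $\lambda_i$, and those of the rim edge $o_io_{i+1}$ by $\bar\lambda_i$. Short sides get the opposite labels. Under any assignment, each $o_i$ selects either its spoke or its edge to $o_{i+1}$. These $q$ edges form a spanning tree if and only if some $\lambda_i$ is true. Cut a wire on the outer face to create two terminals.

Now draw a simple curve between the two marked points that runs along every marked arc and otherwise stays inside the disk. To see that one exists, view the disk as a rectangle with the marked points on its left and right sides and the arcs on its top and bottom, above disjoint intervals. Double each marked arc into a dial of length $2$, giving the inner edge the opposite label. The rest of the curve forms wires. For each assignment outside $\Sigma$, splice into the curve a small copy of the network for the clause that excludes it. A state is good exactly when it is good in every clause network.

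It remains to make the dials of each variable $z_i$ agree. The dial of the port $z_i$ has an edge labeled $\bar z_i$, and each other dial of this variable has a non-port edge labeled $z_i$. One dial at a time, tie such a pair of edges along an arc inside the disk. Label the new edges so that labels alternate around every dial and every ladder is placed between edges with opposite labels. Then (ii) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gadget}]
Put a small disk at each vertex $u$ of $\Lambda$. In it place the network of Lemma \ref{lem:cell} for the constraint at $u$, and call this the \emph{cell} of $u$. Arrange the ports so that, for each edge $e=uv$, the ports $z_e,\bar z_e$ of $u$ face the ports $\bar z_e,z_e$ of $v$ respectively. Join each of these two facing pairs by a ladder.

Order the cells row by row in alternating directions. Join the second terminal of each cell to the first terminal of the next by an edge drawn beside the ladders. The two remaining terminals, placed on the outer face, are $s$ and $t$. This is $G$. Only finitely many types of cell occur, so $M=O(L^2)$. Every dial of length $2$ has been subdivided, so $G$ is simple. Each cell has a good state, so $G$ is connected.

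Before the ladders between cells are added, a good state picks a solution of \eqref{eq:tseitin} separately at each $u$. The ladders force adjacent cells to agree on their common variable. This proves (a).

Now let $z$ be arbitrary. Say that $u$ \emph{holds} the ladders attached to its true ports. Of the two ladders on an edge $e$, each end holds exactly one, and flipping $z_e$ exchanges them. The \emph{block} of $u$ consists of its cell and the ladders it holds. If the constraint at $u$ is satisfied, order the block along the Hamiltonian path of the cell given by $z$, with each true port replaced by the path through its ladder. Otherwise order it from the first terminal to the second in any way that depends only on the variables at $u$. Let $P(z)$ be the concatenation of the blocks.

Let $\chi_u(z)$ consist of the consecutive pairs in the block of $u$ and the edge to the next block, if any. Let $y_u$ equal $1$ on that edge and on the wires of the cell. On each non-port dial edge of the cell let it equal the label, and on the path replacing a port let it equal the label of the port. This proves (c).

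For (b), let $\sigma_e$ be an involution that exchanges the two ladders on $e$. Put $\sigma(z)=\prod_e\sigma_e^{z_e}$, and let $A_u$ be the block of $u$ for $z=0$. The block of $u$ for $z$ is $\sigma(z)A_u$, so it always occupies the same positions of the ordering. Hence $\sigma(z)^{-1}P(z)$ lists $A_u$ in the same positions as $P(0)$ does, in an order that depends only on the variables at $u$. This defines $h_u(z)$.
\end{proof}

\subsection{A half-integral solution for the gadget}

We average the orderings with the functional of Grigoriev \cite{Gri} and Schoenebeck \cite{Sch}. We include the proof for the case we need.

\begin{lemma}\label{lem:functional}
Let $E$ be the edge set of a disjoint union of copies of $\Lambda$. There is an $(L/3)$-positive functional $\pE$ on $\{0,1\}^E$ with $\pE z_e=\frac12$ for all $e$ and with the following property. For every $T\subseteq E$ with $|T|<L$, it acts on functions of $z|_T$ as the uniform average over a nonempty affine subspace of $\mathbb F_2^T$. The points of this subspace satisfy every constraint whose variables lie in $T$.
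\end{lemma}

\begin{proof}
Let $A$ be a cut with $|A|<L$. In each grid some row and some column contain no edge of $A$. All rows with no edge of $A$ meet this column, so they lie on the same side of the cut. There is therefore a unique vertex set $S(A)$ that misses all these rows and has $\delta(S(A))=A$. If $A,A'$ are cuts with $|A\cup A'|<L$, then each grid has a row avoiding both, and so
\begin{equation}\label{eq:linear}
S(A\triangle A')=S(A)\triangle S(A').
\end{equation}

Define $\pE$ on the basis $\psi_A(z)=(-1)^{\sum_{e\in A}z_e}$. Set $\pE\psi_A=\prod_{u\in S(A)}(-1)^{\xi_u}$ if $A$ is a cut with $|A|<L$, and $\pE\psi_A=0$ otherwise. No single edge is a cut, so $\pE z_e=\frac12$.

Let $|T|<L$. By \eqref{eq:linear}, the equations $\psi_A(z)=\pE\psi_A$, for all cuts $A\subseteq T$, define a nonempty affine subspace. The average over it agrees with $\pE$ on every $\psi_A$ with $A\subseteq T$. Since $S(\delta(u))=\{u\}$, the equations include the required constraints.

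Finally, call two sets of size less than $L/3$ equivalent if their symmetric difference is a cut. Put $\theta_A=\pE\psi_{A\triangle A_0}$, where $A_0$ is a fixed representative of the class of $A$. By \eqref{eq:linear}, $\pE\psi_A\psi_{A'}=\theta_A\theta_{A'}$ for equivalent sets, while $\pE\psi_A\psi_{A'}=0$ for inequivalent ones. So for $p=\sum_{|A|<L/3}p_A\psi_A$, the value $\pE p^2$ is the sum over classes of $(\sum_Ap_A\theta_A)^2$.
\end{proof}

Let $y=\sum_uy_u$. This is an affine function of $z$ with integer coefficients. Our half-integral solution is
\[
\bar y=y(\tfrac12,\dots,\tfrac12).
\]
It is nonnegative and supported on $E(G)$. By Proposition \ref{prop:gadget}(c) and Lemma \ref{lem:functional}, $\bar y=\pE\,\chi(P(z))$. So $\bar y$ has degree $1$ at $s$ and $t$ and degree $2$ at all other vertices.

\begin{proposition}\label{prop:feasible}
Let $\Gamma,m,j$ be as in Lemma \ref{lem:degree}, let $k\le j$, and let $L=18j$. Let $V_1,\dots,V_{2N}$ be disjoint sets of cities, each identified with $V(G)$, such that each $V_{2i-1}\cup V_{2i}$ lies in a class. Let $\tau$ be a tour that visits each $V_i$ consecutively in the order $P(0)$. Let $F$ be the affine space of vectors that agree with $\tau$ on all pairs not contained in a single $V_i$. Obtain $x$ from $\tau$ by replacing $\chi(P(0))$ with $\bar y$ on every $V_i$.

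Then $x\in(K\cap F)^{(k)}$ for every $\Gamma$-symmetric relaxation $K$ of size less than $(m/j)^j$.
\end{proposition}

\begin{proof}
Take $N$ copies of $\Lambda$ with variables $z=(z^1,\dots,z^N)$, and let $\pE$ be as in Lemma \ref{lem:functional}. Let $\tau(z)$ be the tour that uses the order $P(z^i)$ on both $V_{2i-1}$ and $V_{2i}$ and otherwise follows $\tau$. Let $Y(z)$ be the vector with $y(z^i)$ on these two sets instead. The map $Y$ is affine with integer coefficients.

By Proposition \ref{prop:gadget}(b), $\tau(z)=g(z)\tau$, where $g(z)$ is a product of two layers of permutations of disjoint sets. Each factor acts in the same way on two copies of $V(G)$, so it is even. The factors of one layer depend on one variable each, and those of the other on at most four. By Lemma \ref{lem:degree}, the entries of $\rho(g(z))$ have degree less than $5j$.

Call an assignment $\alpha$ to at most $k$ variables \emph{admissible} if its indicator has $\pE1_\alpha>0$, and put $\pE_\alpha f=\pE(1_\alpha f)/\pE1_\alpha$. Since $1_\alpha p^2=(1_\alpha p)^2$ and $5j+k\le L/3$, this functional is $5j$-positive. Since $k+4<L$, it acts on any four variables as the uniform average over an affine subspace whose points satisfy the constraints on those variables. Lemma \ref{lem:average} and Proposition \ref{prop:gadget}(c) therefore give
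\[
x^\alpha:=\pE_\alpha\tau(z)=Y(\pE_\alpha z)\in K\cap F .
\]
Each $\pE_\alpha z_e$ is $0$, $\frac12$ or $1$. Call $e$ \emph{free} if it is $\frac12$.

We show by induction on $i$ that $x^\alpha\in(K\cap F)^{(i)}$ whenever $\alpha$ is admissible and assigns at most $k-i$ variables. This follows the half-integrality arguments of \cite{BGHMP,DD}. The case $i=0$ has just been proved. For the step, let $\alpha$ assign at most $k-i-1$ variables, and let $\pi$ be an integer vector. It suffices to write $x^\alpha$ as a convex combination of points of $(K\cap F)^{(i)}$ at which $\pi$ takes integer values.

Write $\pi\cdot Y(z)=c_0+\sum_ec_ez_e$ with integer coefficients. Then $\pi\cdot x^\alpha$ is an integer exactly when the sum of the $c_e$ over free $e$ is even. In that case $x^\alpha$ itself will do.

Suppose the sum is odd. Call two free variables equivalent if their sum modulo $2$ is constant under $\pE_\alpha$. The distribution on three variables shows that this is an equivalence relation. Inequivalent free variables are independent, since their joint distribution is uniform on an affine subspace of $\mathbb F_2^2$ on which no nonzero linear form is constant. Some class has an odd sum of coefficients. Extend $\alpha$ to $\alpha_0$ and $\alpha_1$ by giving one variable of that class each of its two values. Both extensions are admissible, and $x^\alpha=\frac12(x^{\alpha_0}+x^{\alpha_1})$. Under each of them the free variables are exactly those of the other classes. So $\pi\cdot x^{\alpha_0}$ and $\pi\cdot x^{\alpha_1}$ are integers, which completes the step.

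Taking $i=k$ and $\alpha$ empty proves the proposition.
\end{proof}

\subsection{Expanding the gadget}\label{ss:expand}

We now place $G$ in the plane. The proofs of the next two lemmas are in Appendices \ref{app:coins} and \ref{app:core}. We write $v_1$ for the first coordinate of a point $v$.

\begin{lemma}\label{lem:coins}
There are numbers $\mu$ and $\gamma$ with $e^{-O(M)}\le\gamma\le1$, and a placement of $V(G)$ in the closed unit disk with pairwise distances at least $\gamma$, such that
\[
\ell(\bar y)+s_1-t_1=\mu\qquad\text{and}\qquad \ell(\chi(P))+v_1-w_1\ge\mu+\gamma
\]
for every ordering $P$ of $V(G)$, where $v$ and $w$ are its first and last vertices.
\end{lemma}

The coordinate terms are the cost, up to a constant, of arriving from far to the left and leaving far to the right. To force such a passage we use an array of copies. Let $R$ be a large constant depending only on $d$, and put
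\[
D=1000M/\gamma,\qquad \eta=\gamma/(16M),\qquad \Delta=3RD .
\]
Let $S\subset\R^2\times\{0\}^{d-2}$ be the union of the translates of $V(G)$ to the \emph{sites} $(iD,2i'D)$, $1\le i,i'\le R$. A proper subset $W$ of the cities is a \emph{copy} of $S$ if it arises from a translate of $S$ by moving each point at most $\eta$ in $\R^d$, and all other cities are at distance at least $4\Delta$ from $W$. A copy consists of $R^2$ \emph{clusters}, each identified with $V(G)$.

\begin{lemma}\label{lem:core}
Let $\tau^*$ be an optimal tour and $W$ a copy of $S$. Some cluster $V$ of $W$ is visited consecutively by $\tau^*$, between two cities $p,q\in W$, in such a way that:
\begin{enumerate}[label=(\roman*),nosep]
\item replacing this passage from $p$ to $q$ by the edges $ps$, $tq$ and the vector $\bar y$ on $V$ lowers the length by at least $\gamma/2$;
\item visiting $V$ in any other order between $p$ and $q$ raises the length by at most $8M$.
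\end{enumerate}
\end{lemma}

\subsection{The gap on random points}\label{ss:random}

Given $k$, put $j=\lceil2k/a\rceil$, $L=18j$ and $m=\lfloor n^a/6\rfloor$. Then $M=O(k^2)$. For large $n$ and $k\le(\log n)^{1/4}$ we have $m/j>n^{a/2}$, so $(m/j)^j>n^k$.

Divide the districts into equal cubes, called \emph{boxes}, so that there are between $n/2$ and $n$ boxes in all. Rescale so that each box has side $10\Delta$. Then $\tsp(\XXX_n)=O(\Delta n)$. The next lemma is proved in Appendix \ref{app:prob}.

\begin{lemma}\label{lem:prob}
If $C$ is large enough, then almost surely the following holds for all large $n$ and all $k\le(\log n)^{1/4}/C$. Every district has at least $3m$ cities, and the number $N$ of boxes whose cities form a copy of $S$ satisfies $N\ge ne^{-O(k^4)}\ge n^{1-a/2}$.
\end{lemma}

Assume this conclusion and fix an optimal tour $\tau^*$. In the $i$th of these boxes choose $V_i,p_i,q_i$ as in Lemma \ref{lem:core}. Let $E_i$ be the set of pairs with one city in $V_i$ and the other in $V_i\cup\{p_i,q_i\}$. The sets $E_i$ are disjoint, since they lie in different boxes. Put $\theta=\gamma/(100M)$.

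\begin{lemma}\label{lem:main}
Let $J\subseteq\{1,\dots,N\}$ have size at most $\theta N$. Let $\tau$ be obtained from $\tau^*$ by reordering the sets $V_i$, $i\in J$. Let $F$ be the set of vectors that agree with $\tau$ outside $\bigcup_{i\notin J}E_i$. If $C$ is large enough, then every $\Gamma_a$-symmetric relaxation $K$ of size at most $n^k$ has
\[
\val\big((K\cap F)^{(k)}\big)\le(1-\ep_k)\,\tsp(\XXX_n).
\]
\end{lemma}

\begin{proof}
Pair up the sets $V_i$, $i\notin J$, within each district. At most one per district is left over, and there are at most $n^{1-a}\le N/4$ districts. So at least $N/2$ sets are paired. Reorder each paired set as $P(0)$, with $s$ next to $p_i$, and apply Proposition \ref{prop:feasible} with the districts as classes. The affine space in that proposition is contained in $F$, and the split closure preserves inclusions. We obtain $x\in(K\cap F)^{(k)}$. By Lemma \ref{lem:core},
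\[
\ell(x)\le\ell(\tau^*)+8M\theta N-\frac\gamma2\cdot\frac N2\le\ell(\tau^*)-\frac{\gamma N}8 .
\]
Relative to $\ell(\tau^*)=O(\Delta n)$, the saving is at least $e^{-O(k^4)}$.
\end{proof}

Taking $J=\emptyset$ proves Theorem \ref{thm:general}(i), and with it Theorem \ref{thm:gap}.

\section{Branch and Bound Algorithms}\label{sec:bnb}

As in \cite{FP,PS}, each node $v$ of a branch-and-bound tree has a set $I_v$ of required edges and a set $O_v$ of forbidden edges. Put
\[
F_v=\{x:\ x_e=1\text{ for }e\in I_v,\ \ x_e=0\text{ for }e\in O_v\}.
\]
Every tour belongs to $F_v$ for some leaf $v$. This is the only property of the tree that we use, so the branching rule and the tour-finding heuristic are arbitrary. The bound at $v$ is any number
\[
b_v\le\val\big((K_v\cap F_v)^{(k)}\big),
\]
where $K_v$ is a $\Gamma_a$-symmetric relaxation of size at most $n^k$. Thus the relaxation may vary between nodes, split cuts may use the branching decisions, and the algorithm may select any subset of the constraints and cuts. The tree \emph{certifies} the minimum of $b_v$ over its leaves. To solve the instance it must certify $\tsp(\XXX_n)$.

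\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
Keep the notation of Section \ref{ss:random}, and suppose that $b_v>(1-\ep_k)\tsp(\XXX_n)$ at every leaf. Form a random tour from $\tau^*$ by ordering each $V_i$ uniformly and independently between $p_i$ and $q_i$. We bound the probability that it lies in $F_v$ for a given leaf $v$.

Suppose some tour $\tau'$ of this form lies in $F_v$. Let $J$ be the set of $i$ for which $E_i$ meets $I_v\cup O_v$. Let $\tau$ use the order of $\tau'$ on $V_i$ for $i\in J$ and follow $\tau^*$ elsewhere. Every edge of $I_v\cup O_v$ lies outside $\bigcup_{i\notin J}E_i$, where $\tau$ and $\tau'$ agree. So the space $F$ of Lemma \ref{lem:main} is contained in $F_v$. By that lemma and our assumption on $b_v$, we must have $|J|>\theta N$.

Each edge of $E_i$ belongs to the random tour with probability $1/M$ or $2/M$. So a requirement or prohibition on such an edge is met with probability at most $1-1/M$, independently for different $i$. The random tour therefore lies in $F_v$ with probability at most $e^{-\theta N/M}$. As the leaves cover all tours, their number is at least
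\[
\exp(\theta N/M)\ge\exp\big(ne^{-O(k^4)}\big).
\]
This is at least $e^{\ep_kn}$ when $C$ is large enough.
\end{proof}

With $a=1$ and $k$ fixed, this proves Theorem \ref{thm:bnb}.

\appendix

\section{Quantitative Bounds for the Circle Packing}\label{app:coins}

We use two classical results. By Koebe's theorem \cite{Koe}, the vertices of a simple plane triangulation can be represented, in the same embedding, by disks with disjoint interiors that touch exactly when the vertices are adjacent. By the ring lemma \cite{RS}, if a disk is surrounded by a cycle of $h$ touching neighbors, then each of them has radius at least $c_h$ times its own, where $c_h>0$ depends only on $h$. Disjoint disks give a standard lower bound on tour length, the control zones of J\"unger and Pulleyblank (see \cite{ABCC}).

We also need an elementary fact.
\begin{quote}
$(*)$ If three disks of radius at least $r$ have disjoint interiors and all come within distance $\zeta$ of one point, then $\zeta\ge r/7$.
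\end{quote}
To see this, shrink the disks to radius $r$, keeping them within $\zeta$ of the point. Two of the centers subtend an angle of at most $2\pi/3$ there. So $2r\le\sqrt3(r+\zeta)$.

\begin{proof}[Proof of Lemma \ref{lem:coins}]
Add the edge $st$ in the outer face, and triangulate as follows. In each face draw a cycle with one new vertex for each vertex occurrence and each edge occurrence on the boundary walk. Join a new vertex of the first kind to its vertex, and one of the second kind to both ends of its edge. Triangulate the rest of the face by a zigzag. The result is a simple triangulation with $O(M)$ vertices and bounded degrees, in which $G+st$ is an induced subgraph.

Pack it by Koebe's theorem. Let $sto$ be a face. By a M\"obius transformation we make it the outer face, with unit disks centered at $s=(-1,0)$, $t=(1,0)$ and $o=(0,\sqrt3)$. The other disks, which we call \emph{inner}, then lie in the triangle with corners $(0,0)$ and $(\pm\frac12,\frac{\sqrt3}2)$. Place each vertex $u$ at the center of its disk, and let $r_u$ be the radius.

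A face of a $3$-connected plane graph does not separate it \cite{Tut}. So the union of the inner disks is connected, and it touches all three unit disks. By $(*)$ its diameter is at least $1/7$, so some inner disk has radius $\Omega(1/M)$. Applying the ring lemma along paths of inner disks, the smallest radius $r$ is at least $e^{-O(M)}$. Put $\gamma=r/7$.

Let $u,u'$ be nonadjacent vertices of $G$ other than the pair $s,t$. One of them, say $u$, is inner. The polygon through the centers of the neighbors of $u$ is covered by their disks and separates $u$ from $u'$. So one of those disks meets the part of the segment $uu'$ that lies between the disks of $u$ and $u'$. By $(*)$,
\[
|u-u'|\ge r_u+r_{u'}+\gamma .
\]
For adjacent vertices, $|u-u'|=r_u+r_{u'}$.

Put $\mu=2\sum_{u\in V(G)}r_u-4$. Since $\bar y$ is supported on $E(G)$, its degrees give $\ell(\bar y)=2\sum_ur_u-2$. As $s_1-t_1=-2$, this is the first claim. For an ordering $P$ from $v$ to $w$,
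\[
\ell(\chi(P))+v_1-w_1-\mu=(2+v_1-r_v)+(2-w_1-r_w)+\sum_{uu'\in P}\big(|u-u'|-r_u-r_{u'}\big).
\]
Every term is nonnegative. The first is at least $3/2$ unless $v=s$, and the second is at least $3/2$ unless $w=t$. If $v=s$ and $w=t$, then by Proposition \ref{prop:gadget}(a) some consecutive pair is not an edge of $G$. It is not the pair $s,t$, so it contributes at least $\gamma$.
\end{proof}

\section{Properties of Optimal Tours in the Gadget}\label{app:core}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Every cluster lies within distance $2$ of its site, and $W$ has diameter at most $\Delta$.

\emph{The tour leaves $W$ at most $3^d$ times.} Orient $\tau^*$ and fix $o\in W$. Let $v\to v'$ and $w\to w'$ be two edges leaving $W$. Replacing them by $vw$ and $v'w'$ gives another tour, so $|v-v'|+|w-w'|\le|v-w|+|v'-w'|$. Hence
\[
|o-v'|+|o-w'|\le|v'-w'|+3\Delta .
\]
If the angle $v'ow'$ were at most $\pi/3$, then $|v'-w'|$ would be at most the larger term on the left. The smaller term would be at most $3\Delta$, whereas it is at least $4\Delta$. So the unit vectors from $o$ toward the heads of the leaving edges are pairwise more than $1$ apart. By comparing volumes, there are at most $3^d$ of them.

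\emph{The tour is short inside $W$.} Let $\ell_W$ be the total length of the edges of $\tau^*$ inside $W$. We may replace each of its at most $3^d$ paths in $W$ by the segment between its ends, splice in a tour of $W$, and shortcut. By optimality, $\ell_W\le3^d\Delta+\tsp(W)$. To tour $W$, visit the sites row by row and make an excursion of length at most $4M$ at each. For $R$ large in terms of $d$, this gives
\[
\ell_W\le3^d\Delta+(R^2D+RD+\Delta)+4MR^2\le1.01\,R^2D .
\]

\emph{Some cluster is crossed from left to right.} Call a cluster \emph{exposed} if a tour edge joins it to a city outside $W$. There are at most $2\cdot3^d$ of these. Call two clusters \emph{neighbors} if their sites are consecutive in a row. An edge between two clusters has length at least $0.99D$, and at least $1.98D$ unless they are neighbors.

A cluster that is not exposed has a positive even number of tour edges to other clusters, of total length at least $1.98D$. Call it \emph{heavy} if it has more than two such edges, or one that goes to a non-neighbor. Their total length is then at least $2.97D$. These totals sum to at most $2\ell_W\le2.02R^2D$. So for large $R$ at most $0.05R^2$ clusters are exposed or heavy.

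Choose a cluster $V$ such that neither it nor any neighbor is exposed or heavy. Exactly two tour edges leave $V$, and both go to neighbors. If they went to the same neighbor, no tour edge would leave the union of the two clusters. So one goes to a city $p$ in the left neighbor and the other to a city $q$ in the right neighbor.

\emph{Comparing lengths.} For $v\in V$,
\[
0\le|p-v|-(v_1-p_1)\le9/D\qquad\text{and}\qquad0\le|q-v|-(q_1-v_1)\le9/D,
\]
and $18/D\le\gamma/8$. Both $\bar y$ and any path through $V$ are nonnegative with total weight $M-1$. So moving the points by at most $\eta$ changes each expression in Lemma \ref{lem:coins} by at most $2M\eta=\gamma/8$. The passage of $\tau^*$ from $p$ to $q$ thus has length at least $q_1-p_1+\mu+7\gamma/8$. Its replacement has length at most $q_1-p_1+\mu+\gamma/4$. This proves (i).

For (ii), $V$ has diameter at most $4$, so reordering it changes the length of each of the $M+1$ edges of the passage by at most $4$.
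\end{proof}

\section{Probability Bounds}\label{app:prob}

The argument is that of \cite{FP,PS}, with the dependence on $k$ recorded.

\begin{proof}[Proof of Lemma \ref{lem:prob}]
A district has at least $n^a$ cities in expectation. By the Chernoff bound, some district has fewer than $n^a/2$ with probability at most $ne^{-n^a/8}$.

In each box place a translate of $S$ with a site at the center, and put a ball of radius $\eta$ around each of its $\nu=R^2M$ points. The balls are disjoint and at distance at least $4\Delta$ from the boundary of the box. Each takes up a fraction $f\ge e^{-O(M)}$ of the box. If there are $B\in[n/2,n]$ boxes, the probability that a given box has exactly one city in each ball and no other cities is
\[
n(n-1)\cdots(n-\nu+1)\,\Big(\frac fB\Big)^{\nu}\Big(1-\frac1B\Big)^{n-\nu}\ \ge\ e^{-3}(f/2)^\nu\ \ge\ e^{-O(M^2)} .
\]
The cities of such a box form a copy of $S$. As $M=O(k^2)$, the expected number of such boxes is at least $ne^{-O(k^4)}$. Moving one city changes their number by at most $2$. By McDiarmid's inequality, it falls below half its mean with probability at most $\exp(-ne^{-O(k^4)})$.

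For $C$ large and $k\le(\log n)^{1/4}/C$, both factors $e^{-O(k^4)}$ are at least $2n^{-a/2}$. The failure probabilities are then summable over $k$ and $n$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Sharpness of the Size Bound}\label{app:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix a large integer $c$ and let $n>c$. Let $K_n$ require that $x\ge0$, that every city have degree $2$, and that the restriction of $x$ to each set of at most $c$ cities be a convex combination of unions of disjoint paths. This is a symmetric linear relaxation, of size at most $n^c$ times a function of $c$.

Divide $[0,1]^d$ into $T=\lceil(2n/c)^{1/d}\rceil^d$ cubes of side $h=T^{-1/d}$. For a cube $Q$ with set of cities $U$, put
\[
\ell_Q(x)=\sum_{\{v,w\}\subseteq U}|v-w|\,x_{vw}+\sum_{v\in U}\Big(2-\sum_{w\in U\setminus\{v\}}x_{vw}\Big)\operatorname{dist}(v,\partial Q).
\]
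An edge between different cubes crosses both their boundaries. So $\ell(x)\ge\sum_Q\ell_Q(x)$ for $x\in K_n$, and every term is nonnegative.

Suppose $1\le|U|\le c$. Then $\ell_Q(x)$ is at least the length of some system of paths that covers $U$ and has its at most $2c$ ends on $\partial Q$. These ends lie in $2d$ cubes of dimension $d-1$. So they admit a tour and a perfect matching, each of length $O(hc^{(d-2)/(d-1)})$. Together with the paths these form a connected Eulerian graph, and hence
\[
\tsp(U)\le\ell_Q(x)+O\big(hc^{(d-2)/(d-1)}\big).
\]

A given city lies in a cube with more than $c$ cities with probability at most $e^{-c/6}$, by the Chernoff bound. By McDiarmid's inequality, almost surely at most $2e^{-c/6}n$ cities do so for all large $n$. They lie on a tour of length $O((e^{-c/6}n)^{1-1/d})$. Joining all these tours costs $O(Th)$. Altogether,
\[
\tsp(\XXX_n)\le\val(K_n)+O\big(c^{-1/(d(d-1))}\,n^{1-1/d}\big),
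\]
where the implicit constant depends only on $d$. Since $\tsp(\XXX_n)/n^{1-1/d}$ has a positive limit \cite{BHH}, a large enough $c$ completes the proof.
\end{proof}

\end{document}
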